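\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\LP}{\mathrm{LP}}
\newcommand{\beo}{\mathbf{e}}
\newcommand{\buno}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{The distribution of nests in the $O(1)$ Dense Loop Model:\\
a proof of de Gier's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the distribution of the number of nests, that is of
outermost arcs, in the ground state of the $O(1)$ Dense Loop Model.
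The scattering equations of the model force the generating function of
nests, evaluated at $t(1-t)$ and suitably rescaled, to be invariant
under $t\to1/t$ to a high order at $t=1$, and this property
characterises it. We deduce the product formulas conjectured by
de~Gier in 2002 for the strip, where nests are the clusters of the
raise and peel model, and for half-turn symmetric fully-packed loop
configurations (FPL). We also obtain a product formula for ordinary
FPL on the square, and the exact law of the number of boundary
vertices in a boundary cluster of critical bond percolation on a
half-plane.
\end{abstract}

\section{Introduction}

The \emph{$O(1)$ Dense Loop Model} describes the interfaces of
critical bond percolation on a semi-infinite cylinder or strip. These
interfaces pair the $N$ sites of the boundary into a non-crossing
\emph{link pattern} $\pi$. The law $\Psi(\pi)$ of this pattern is the
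\emph{ground state} of a Hamiltonian built from the Temperley--Lieb
Algebra.

On the cylinder, $\Psi$ is also the law of the link pattern of a
uniformly random \emph{fully-packed loop} configuration (FPL) on the
square. This is the Razumov--Stroganov correspondence, conjectured in
\cite{RS} and proven by Cantini and Sportiello \cite{CS1,CS2}. If the
point at infinity is kept as a puncture, the same holds for half-turn
symmetric FPL \cite{CS2}. On the strip, $\Psi$ is the stationary state
of the \emph{raise and peel model} of a fluctuating interface
\cite{dGNPR}.

A link pattern is a concatenation of \emph{nests}, each made of an
outermost arc and of all the arcs below it. For example, $(()())()(())$
has three nests. Their number $K$ is the number of clusters of the
raise and peel interface. In the language of percolation, it counts
the boundary vertices that are connected to the sides of the strip, or
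to the far end of the cylinder.

In 2002 de~Gier \cite{dG} conjectured, from exact data at small sizes,
that the law of $K$ is given by a product formula, both on the strip
and on the punctured cylinder. For $N=2n$ and $1\le k\le n$, with
$(a)_k=a(a+1)\cdots(a+k-1)$, the two laws can be written respectively
as
\begin{align}
\label{eq.dGstrip}
\PP(K=k)&=k\,\frac{4^{n+k}}{27^n}\,\frac{(1/2)_{n+k}}{(1/3)_{2n}}\,
\frac{(3n+1)!\,(2n-k-1)!}{n!\,(n-k)!\,(2n+k+1)!}\,,
\\
\label{eq.dGcyl}
\PP(K=k)&=3nk\binom{2k}{k}
\frac{(n+k-1)!\,(2n-k-1)!}{(n-k)!\,(2n+k)!}\,.
\end{align}
Assuming these formulas, he found a phase transition in the fugacity
of nests, and a scaling form with a cubic exponential decay at the
transition point \cite{dG2}.

Much has been proven on $\Psi$ since then, through the introduction of
\emph{spectral parameters} \cite{DZ,DF05,DZZ}. This includes sum
rules, special components, and certain partial sums \cite{dGPZ}, and
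gives access to the extreme cases $k=1$ and $k=n$. The number of loops
formed by closing the boundary with short arcs, a different statistic,
was treated by de~Gier, Jacobsen and Ponsaing \cite{dGJP}. Events that
involve a fixed number of sites are studied in \cite{Romik,ABC}. To
our knowledge, the distributions \eqref{eq.dGstrip} and
\eqref{eq.dGcyl} have remained conjectural.

Here we prove both of them. Our starting point is the strategy of
\cite{CS2}, which builds on \cite{DF04}. The Hamiltonian is replaced
by a \emph{scattering equation}, in which a single line is moved along
the boundary by the operators $t\buno+(1-t)\beo_i$. This equation is
then split along $\beo_i$ and $\buno-\beo_i$: on patterns without a
short arc at $i$, one step is just a multiplication by $t$. In
\cite{CS2} these operators act on a vector, a weighted enumeration of
FPL. We let them act on a \emph{covector}, a weighted enumeration of
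nests, whose form turns out to be preserved by the moving line. On the
strip, two lines sent towards the two walls reduce this covector to
the indicator of patterns with a single nest, and the splitting then
allows us to reflect the lines at the cost of a power of $t$.

The outcome, Theorem \ref{thm.main}, is a functional equation for the
polynomial $F(x)=\sum_k\PP(K=k)\,x^{k-1}$, namely
\[
t^{a}F(t-t^2)-t^{-a}F(t^{-1}-t^{-2})=O\big((t-1)^{2n-1}\big)\,.
\]
The geometry enters only through the exponent, which is $a=2$ for
\eqref{eq.dGstrip}, $a=3/2$ for \eqref{eq.dGcyl}, and $a=1$ for a
strip of odd width.

Three further ingredients are borrowed. Spectral parameters are
arranged in opposite pairs in front of a boundary covector, as in
\cite{dGJP}. A polynomial is identified from a zero of high order, in
the spirit of Stroganov's solution of Baxter's equation \cite{Str}.
The identification itself rests on a cubic transformation due to
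Bailey \cite{Bailey}.

The method also applies to the cylinder without puncture, for which we
know of no earlier conjecture. For a uniformly random FPL on the
$n\times n$ square we find
\begin{equation}
\label{eq.square}
\PP(K\ge k)=\frac{3k-1}{2k}\binom{2k-2}{k-1}
\prod_{j=1}^{k-1}\frac{n^2-j^2}{4n^2-j^2}\,.
\end{equation}
The case $k=2$ is Wilson's formula for the probability of a short arc
(see \cite{Romik}).

On the strip, our statements concern the ground state. Reading them as
enumerations of vertically symmetric FPL requires the correspondence
conjectured in \cite{RS2}, which we neither use nor prove.

\bigskip\noindent
The plan is the following. Section \ref{sec.TL} sets up the four
geometries and recalls the scattering equations. Section
\ref{sec.nests} introduces the covectors that count nests, and
computes their behaviour under scattering. Section \ref{sec.main}
establishes the functional equation, and solves it. Section
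\ref{sec.conseq} derives de~Gier's formulas (Theorem \ref{thm.dG}),
formula \eqref{eq.square} (Theorem \ref{thm.square}), and their
consequences at large size.

\section{The Temperley--Lieb Algebra and the $O(1)$ Dense Loop Model}
\label{sec.TL}

This section collects the known facts on which we rely. Section
\ref{ssec.LP} describes the spaces of link patterns, and Section
\ref{ssec.scatt} the ground state and its deformation.

\subsection{Link patterns in four geometries}
\label{ssec.LP}

We consider non-crossing pairings of sites $1,\dots,N$, of four kinds.
\begin{description}
\item[(D)] $N=2n$, and the sites lie on the boundary of a disk.
\item[(P)] $N=2n$, and the sites lie on the boundary of a punctured
disk. Arcs cannot be moved across the puncture.
\item[(E)] $N=2n$, and the sites lie on the boundary of a half-plane.
\item[(O)] $N=2n-1$, the sites lie on the boundary of a half-plane,
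and one of them is joined to infinity.
\end{description}
The first two correspond to the cylinder, and are called $\LP(2n)$ and
$\LP^*(2n)$ in \cite{CS2}. For them, indices are taken modulo $N$, and
$R$ denotes the rotation that increases all indices by one. The last
two correspond to strips of even and odd width. All our formulas are
trivial for $n=1$, and we assume $n\ge2$.

The generator $\beo_i$ joins together the two strands that end at $i$
and $i+1$, and creates a new short arc between these sites. A closed
loop, if one is produced, is erased, even when it surrounds the
puncture. The index ranges over $1\le i\le N$ on the cylinder, and
over $1\le i\le N-1$ on the strip. Extended linearly to the space with
basis $\{\ket{\pi}\}$, these maps represent the Temperley--Lieb
Algebra with loop weight~$1$.

\subsection{The Hamiltonian and the scattering equations}
\label{ssec.scatt}

The Hamiltonian $H=\sum_i(\beo_i-\buno)$ generates an irreducible
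Markov chain. The ground state $\ket{\Psi}=\sum_\pi\Psi(\pi)\ket{\pi}$
is the solution of $H\ket{\Psi}=0$ whose components add up to $1$, and
$\PP$ denotes the corresponding probability measure.

Set $\lambda=\pi/3$, and
\begin{equation}
X_i(t)=t\,\buno+(1-t)\,\beo_i\,,\qquad
\tau(u)=\frac{\sin(\lambda-u)}{\sin(\lambda+u)}\,.
\end{equation}
Note that $\tau(-u)=1/\tau(u)$ and $1-\tau(u)=\sin u/\sin(\lambda+u)$.
We need the inhomogeneous ground state, which was introduced in
\cite{DZ} for (D), in \cite{DZZ} for (P), and in \cite{DF05} for the
strip. We use additive spectral parameters $\bz=(z_1,\dots,z_N)$.

\begin{proposition}
\label{prop.inhom}
In each geometry there is a vector $\ket{\Psi(\bz)}$, analytic near
$\bz=0$, whose components $\Psi(\bz;\pi)$ add up to $1$, such that
$\ket{\Psi(0)}=\ket{\Psi}$ and, for every generator $\beo_i$,
\begin{equation}
\label{eq.exch}
\ket{\Psi(\dots,z_i,z_{i+1},\dots)}
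=X_i\big(\tau(z_i-z_{i+1})\big)\,
\ket{\Psi(\dots,z_{i+1},z_i,\dots)}\,.
\end{equation}
On the cylinder,
$\ket{\Psi(z_N,z_1,\dots,z_{N-1})}=R\,\ket{\Psi(z_1,\dots,z_N)}$. On
the strip, $\ket{\Psi(\bz)}$ is an even function of $z_1$, and an even
function of $z_N$.
\end{proposition}

Let us recall the origin of these properties. The inhomogeneous
transfer matrix $T(\bz)$, made of one row of tiles on the cylinder and
of two rows on the strip, has all column sums equal to $1$. At $\bz=0$
we can take both states of each tile with probability $1/2$. The
eigenvalue $1$ is then simple by the Perron--Frobenius theorem, so its
normalised eigenvector is analytic near $\bz=0$. The Yang--Baxter
equation states that $X_i$ intertwines the two transfer matrices that
differ by the exchange of $z_i$ and $z_{i+1}$, and this gives
\eqref{eq.exch}. The rotation and parity properties are inherited from
$T(\bz)$. Finally, take $\bz=(u,0,\dots,0)$, and move the parameter
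$u$ once around the cylinder, or across the strip and back. This gives
the scattering equation, whose derivative at $u=0$ is
$H\ket{\Psi(0)}=0$. No information on degrees or sum rules will be
needed.

As in \cite[Proposition 2.1]{CS2}, we isolate the part of
\eqref{eq.exch} that does not see the generator. \emph{If $\pi$ is not
in the image of $\beo_i$, then}
\begin{equation}
\label{eq.scalar}
\Psi(\dots,z_i,z_{i+1},\dots;\pi)
=\tau(z_i-z_{i+1})\,\Psi(\dots,z_{i+1},z_i,\dots;\pi)\,.
\end{equation}

\section{Nests}
\label{sec.nests}

In Section \ref{ssec.contacts} we encode nests by a set of points of
the boundary, and give a weight to each of these points. In Section
\ref{ssec.local} we show that scattering acts on the weights by a
local rule.

\subsection{Nests and contacts: basic definitions}
\label{ssec.contacts}

Call \emph{gap} $g$ the portion of the boundary between the sites $g$
and $g+1$. On the strip we include the two outer gaps $0$ and $N$. A
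link pattern cuts the disk, or the half-plane, into regions, and all
the gaps of a region have the same parity. The \emph{marked region} is
the one that contains the puncture in case (P), and the one that
contains gap $0$ in the other cases.

The \emph{active} gaps are all the gaps in case (P), the gaps
$1,\dots,N-1$ in cases (D) and (E), and the gaps $1,\dots,N$ in case
(O). The \emph{contact set} $C(\pi)$ consists of the active gaps of
the marked region. Contacts separate consecutive nests, so the number
of nests is
\[
K(\pi)=
\begin{cases}
|C(\pi)| & \text{in case (P);}\\
|C(\pi)|+1 & \text{in cases (D), (E) and (O).}
\end{cases}
\]
Thus, in case (D) the pattern is read from site $1$ to site $N$. In
case (O) the unpaired site forms one nest, together with everything on
its right. We always have $1\le K\le n$.

Contacts are even gaps, except possibly in case (P). In that case we
set $\sigma(\pi)=+1$ if they are even, and $\sigma(\pi)=-1$ if they
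are odd. Given weights $\bx=(x_g)$ on the active gaps, we define a
covector by
\begin{equation}
\label{eq.covector}
M_\bx(\pi)=\prod_{g\in C(\pi)}x_g\,,\qquad
\braket{\bx}{\pi}=
\begin{cases}
\sigma(\pi)\,\big(2M_\bx(\pi)-1\big) & \text{in case (P);}\\
M_\bx(\pi) & \text{otherwise.}
\end{cases}
\end{equation}

\subsection{Weighted contacts under scattering}
\label{ssec.local}

It may help to think of $1-x_g$ as the probability of an edge from gap
$g$ to the usual `ghost vertex' of percolation theory. The following
lemma then combines the reductions of two edges in series and in
parallel.

\begin{lemma}
\label{lem.local}
Let the gaps $g-1$, $g$, $g+1$ be active, and let $x_{g+1}=0$. Then
$\bra{\bx}X_g(t)=\bra{\bx'}$, where $\bx'$ differs from $\bx$ only by
\begin{equation}
x'_{g-1}=t\,x_{g-1}\,,\qquad 1-x'_g=t\,(1-x_g)\,.
\end{equation}
The same holds with $g-1$ and $g+1$ interchanged.
\end{lemma}

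\begin{proof}
Let $\by$ be obtained from $\bx$ by setting $y_{g-1}=0$ and $y_g=1$.
We claim that $\bra{\bx}\beo_g=\bra{\by}$. The map $\beo_g$ detaches
gap $g$ from its region, and merges the regions of the gaps $g-1$ and
$g+1$. There are three possibilities for a pattern $\pi$.
\begin{itemize}
\item One of $g\pm1$ is a contact. Then $g+1\in C(\beo_g\pi)$, so
$M_\bx(\beo_g\pi)=0=M_\by(\pi)$. The parity of the contacts is
unchanged.
\item We are in case (P), and $C(\pi)=\{g\}$. Then $\beo_g$ closes a
loop around the puncture. Once this loop is erased, the puncture lies
in the region of $g\pm1$. Thus $M_\bx(\beo_g\pi)=0$ and
$M_\by(\pi)=1$, while $\sigma$ changes sign. Both sides of the claim
take the value $\sigma(\pi)$.
\item In all other situations $C(\beo_g\pi)=C(\pi)\setminus\{g\}$.
Hence $M_\bx(\beo_g\pi)=M_\by(\pi)$, and the parity is unchanged.
\end{itemize}
This proves the claim. A contact set contains at most one of the gaps
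$g-1$ and $g$, so $\bra{\bx}$ is an affine function of the pair
$(x_{g-1},x_g)$. It follows that
$t\bra{\bx}+(1-t)\bra{\by}=\bra{t\bx+(1-t)\by}=\bra{\bx'}$.
\end{proof}

We now tie the weights to the spectral parameters. Define
\begin{equation}
\label{eq.xi}
\xi(u,w)=\tau(u+w)\,\big(1-\tau(u-w)\big)\,,
\end{equation}
so that $\xi(u,u)=0$. Turning products of sines into sums, and using
$3\lambda=\pi$, one finds
\[
1-\xi(u,w)=
\frac{\sin\lambda\,\sin(\lambda+2w)}
{\sin(\lambda+u+w)\,\sin(\lambda+u-w)}\,.
\]
The denominator is even in $w$, and therefore
\begin{equation}
\label{eq.xiflip}
\tau(2w)\,\big(1-\xi(u,w)\big)=1-\xi(u,-w)\,.
\end{equation}
Since $1-\xi(0,w)=2-\tau(w)$, we have in particular
\begin{equation}
\label{eq.double}
\tau(2w)=\frac{2-\tau(w)^{-1}}{2-\tau(w)}\,.
\end{equation}

We describe a portion of the boundary by listing the spectral
parameters of its sites, with the weights of the adjacent gaps in
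square brackets. The symbol $\simeq$ means that replacing one portion
by the other leaves $\braket{\bx}{\Psi(\bz)}$ unchanged, whatever the
remaining weights and parameters are.

\begin{lemma}
\label{lem.pass}
For three consecutive sites whose four adjacent gaps are active,
\begin{align}
\label{eq.passL}
[0]\;w\;[\xi(u,w)]\;(-w)\;[0]\;u\;[0]
\ &\simeq\
[0]\;u\;[0]\;w\;[\xi(-u,w)]\;(-w)\;[0]\,,
\\
\label{eq.passR}
[0]\;(-u)\;[0]\;w\;[\xi(u,w)]\;(-w)\;[0]
\ &\simeq\
[0]\;w\;[\xi(-u,w)]\;(-w)\;[0]\;(-u)\;[0]\,.
\end{align}
\end{lemma}

\begin{proof}
Let $t_1=\tau(-w-u)$ and $t_2=\tau(w-u)$. By \eqref{eq.xi},
\[
t_1\,\xi(u,w)=1-t_2^{-1}\,,\qquad t_2\,(1-t_1)=\xi(-u,w)\,.
\]
On the left side of \eqref{eq.passL}, exchange $-w$ and $u$ by means
of \eqref{eq.exch}, and let the resulting operator $X(t_1)$ act on the
covector. As the last gap has weight zero, Lemma \ref{lem.local} gives
\[
[0]\;w\;[1-t_2^{-1}]\;u\;[1-t_1]\;(-w)\;[0]\,.
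\]
Now exchange $w$ and $u$, which produces $X(t_2)$. As the first gap
has weight zero, the lemma applies again. The two middle weights
become $0$ and $t_2(1-t_1)$, which proves \eqref{eq.passL}. For
\eqref{eq.passR}, exchange $-u$ first with $w$ and then with $-w$. The
operators are again $X(t_1)$ and $X(t_2)$, and the computation is the
mirror image of the previous one.
\end{proof}

\section{The functional equation for the generating function of nests}
\label{sec.main}

The purpose of this section is to prove Theorem \ref{thm.main}, and
then to show that the condition it provides has an essentially unique
polynomial solution.

\subsection{The symmetry under $t\to1/t$}

Let $F(x)=\sum_\pi\Psi(\pi)\,x^{K(\pi)-1}$, a polynomial of degree
$n-1$. From now on the variables $s$, $t$ and $x$ are related by
\[
t=e^s\,,\qquad x=t(1-t)\,,
\]
and the words `even' and `odd' refer to the variable $s$. We attach to
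three of the geometries the exponent
\begin{equation}
\label{eq.a}
a=1\ \text{ for (O)},\qquad
a=\tfrac32\ \text{ for (P)},\qquad
a=2\ \text{ for (E)}.
\end{equation}

\begin{theorem}
\label{thm.main}
In cases {\rm (O)}, {\rm (P)} and {\rm (E)}, the odd part of
$t^aF(x)$ is $O(s^{2n-1})$. In case {\rm (D)}, the odd part of
$(2-t^{-1})\big(1-t^2F(x)\big)$ is $O(s^{2n-1})$.
\end{theorem}

We shall resolve this multiple zero into simple ones. Let $p=n$ in
case (P), and $p=n-1$ otherwise. Given small parameters $u$ and
$\bw=(w_1,\dots,w_p)$, set
\[
z_{2j}=w_j\,,\qquad z_{2j+1}=-w_j\,,\qquad x_{2j}=\xi(u,w_j)
\qquad(1\le j\le p)\,.
\]
All the odd gaps receive weight zero. The remaining sites, namely site
$1$ in case (O), and sites $1$ and $N$ in cases (D) and (E), receive
the parameter zero. Define
\[
\Phi(u;\bw)=\braket{\bx}{\Psi(\bz)}\,,
\]
which is analytic near the origin. With $t=\tau(u)$, and omitting
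$\bw$ on the right, let
\[
W(u;\bw)=
\begin{cases}
t^a\,\Phi(u)-t^{-a}\,\Phi(-u) & \text{in cases (O), (E);}\\[2pt]
\Phi(u)+\Phi(-u) & \text{in case (P);}\\[2pt]
(2-t^{-1})\big(1-t^2\Phi(u)\big)-(2-t)\big(1-t^{-2}\Phi(-u)\big)
& \text{in case (D).}
\end{cases}
\]
The theorem rests on two lemmas.

\begin{lemma}
\label{lem.even}
The function $\Phi(u;\bw)$ is invariant under $w_j\to-w_j$, for each
$j$.
\end{lemma}

\begin{lemma}
\label{lem.zero}
If $w_j=u$ for some $j$, then $W(u;\bw)=0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.even}]
Exchanging the parameters of the sites $2j$ and $2j+1$ produces the
operator $X_{2j}(\tau(2w_j))$. Both neighbours of gap $2j$ have weight
zero. By Lemma \ref{lem.local} and equation \eqref{eq.xiflip}, the
only effect on the covector is to replace $\xi(u,w_j)$ by
$\xi(u,-w_j)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.zero}]
As $\xi(u,u)=0$, the $j$-th pair reads $[0]\;u\;[0]\;(-u)\;[0]$. By
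Lemma \ref{lem.pass}, the line $u$ can move to the left through any
number of pairs, and the line $-u$ can move to the right.

\smallskip\noindent\emph{Case (P).}
Move $u$ to the left through the other $n-1$ pairs. It arrives at site
$2j+2$, just to the right of $-u$, and each of the other pairs is
shifted by one site. All the even gaps now have weight zero. For
$i\ne j$, gap $2i+1$ lies between $w_i$ and $-w_i$ and has weight
$\xi(-u,w_i)$. Gap $2j+1$ lies between $-u$ and $u$ and has weight
$0=\xi(-u,-u)$.

Up to a rotation by one site, these are the data that define
$\Phi(-u;\bw)$ with $w_j$ replaced by $-u$. This replacement is
immaterial by Lemma \ref{lem.even}, and the rotation changes the sign
of $\sigma$. Hence $\Phi(u)=-\Phi(-u)$.

\smallskip\noindent\emph{Case (E).}
Move $u$ to site $2$, and $-u$ to site $N-1$. All the active even gaps
now have weight zero, so the covector is the indicator of
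$C(\pi)=\varnothing$, that is of $K(\pi)=1$. Writing $\hat\bw$ for the
list of the pairs $(w_i,-w_i)$ with $i\ne j$, we get
\[
\Phi(u)=\sum_{K(\pi)=1}\Psi(0,u,\hat\bw,-u,0;\pi)\,.
\]
These patterns join $1$ to $N$, so they are neither in the image of
$\beo_1$ nor in that of $\beo_{N-1}$. Equation \eqref{eq.scalar} gives
a factor $\tau(-u)=t^{-1}$ at each end, whence
\begin{equation}
\label{eq.G}
t^2\,\Phi(u)=G(u)\,,\qquad
G(u):=\sum_{K(\pi)=1}\Psi(u,0,\hat\bw,0,-u;\pi)\,.
\end{equation}
By Lemma \ref{lem.even}, we may take $w_j=-u$ when computing
$\Phi(-u)$. The same argument then gives $t^{-2}\Phi(-u)=G(-u)$.
Finally $G(u)=G(-u)$, by the last statement of Proposition
\ref{prop.inhom}.

\smallskip\noindent\emph{Case (O).}
Move $u$ to site $2$, and $-u$ to site $N$. Again only the patterns
with $K=1$ contribute. In these patterns site $1$ is unpaired, so
\eqref{eq.scalar} applies at $i=1$, and
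\[
t\,\Phi(u)=\sum_{K(\pi)=1}\Psi(u,0,\hat\bw,-u;\pi)\,.
\]
The right side is invariant under $u\to-u$, and we conclude as in case
(E).

\smallskip\noindent\emph{Case (D).}
The derivation of $t^{\pm2}\Phi(\pm u)=G(\pm u)$, with $G$ as in
\eqref{eq.G}, is unchanged. Since the components add up to $1$, the
quantity $1-G(u)$ is the sum over the patterns that are not in the
image of $\beo_N$. Equation \eqref{eq.scalar} at $i=N$, where $z_N=-u$
and $z_1=u$, gives
\[
1-G(u)=\tau(-2u)\,\big(1-G(-u)\big)\,.
\]
By \eqref{eq.double} we have $\tau(-2u)=(2-t)/(2-t^{-1})$, so $W=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take real parameters $0<w_1<\dots<w_p$. By the two lemmas,
$u\mapsto W(u;\bw)$ vanishes at the $2p$ distinct points $\pm w_j$.
Letting $\bw\to0$, Hurwitz's theorem gives $W(u;0)=O(u^{2p})$. The
function $s=\log\tau(u)$ is a local coordinate at $u=0$, and changes
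sign with $u$. Hence $W(u;0)=O(s^{2p})$. Note also that
$\xi(u,0)=t(1-t)=x$.

In cases (D), (E) and (O) we have $\Phi(u;0)=F(x)$, so $W(u;0)$ is
twice the odd part that appears in the statement. Being odd and
$O(s^{2n-2})$, it is $O(s^{2n-1})$.

In case (P), rotational invariance shows that $\sigma$ is uniformly
distributed and independent of $K$. The covector takes the value
$2x^K-1$ if $\sigma=+1$, and the value $1$ if $\sigma=-1$. Therefore
\[
\Phi(u;0)=xF(x)=-2\sinh(s/2)\;t^{3/2}F(x)\,.
\]
The even part of this function is $O(s^{2n})$, so the odd part of
$t^{3/2}F(x)$ is $O(s^{2n-1})$.
\end{proof}

\subsection{Polynomial solutions}

In this subsection $a$ is any real number with $a\ge-1/2$ and
$a\ne0$. For an integer $m\ge0$, put $d=a+m+\frac12$, and define a
polynomial of degree exactly $m$ by
\begin{equation}
\label{eq.f}
F_{a,m}(x)=\sum_{k=0}^m f_k(a,m)\,x^k\,,\qquad
f_k(a,m)=\frac{(a)_k}{k!}\prod_{j=1}^{k-1}
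\frac{4\,(m-j)(d+j)}{(2m-j)(2d+j)}\,.
\end{equation}
Empty products are equal to $1$, so that $F_{a,m}(0)=1$.

\begin{proposition}
\label{prop.unique}
The odd part of $t^aF_{a,m}(x)$ vanishes at $s=0$ to order exactly
$2m+1$. Consequently, if $U$ is a polynomial of degree at most $m'$,
and the odd part of $t^aU(x)$ is $O(s^{2m+1})$, then $U$ is a linear
combination of $F_{a,m},\dots,F_{a,m'}$.
\end{proposition}

\begin{proof}
For $m=0$ the odd part is $\sinh(as)$. For $m\ge1$ we use Bailey's
cubic transformation \cite{Bailey} (see also \cite{GS}): for generic
$c$, and $c+c'=a+\frac12$,
\begin{equation}
\label{eq.bailey}
{}_3F_2\!\left(\genfrac{}{}{0pt}{}{a,\ c,\ c'}{2c,\ 2c'};4x\right)
=(1-x)^{-a}\,
{}_3F_2\!\left(
\genfrac{}{}{0pt}{}{\frac a3,\ \frac{a+1}3,\ \frac{a+2}3}
{c+\frac12,\ c'+\frac12};\frac{27x^2}{4(1-x)^3}\right).
\end{equation}
Coefficient by coefficient in $x$, this is the Pfaff--Saalsch\"utz
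summation. Call $B(x)$ the left side. The two quantities
\begin{equation}
\label{eq.invariants}
\frac{1-x}{t}=t+t^{-1}-1\,,\qquad \frac{x^2}{t^3}=t+t^{-1}-2
\end{equation}
are even. Hence \eqref{eq.bailey} shows that $t^aB(x)$ is an even
formal series in $s$.

The coefficient of $x^k$ in $B$ is
\[
\frac{(a)_k}{k!}\prod_{j=1}^{k-1}
\frac{4\,(c+j)(c'+j)}{(2c+j)(2c'+j)}\,.
\]
Let $c\to-m$, so that $c'\to d>0$. For $k\le m$ this coefficient tends
to $f_k(a,m)$. For $m<k\le2m$ it tends to zero, because of the factor
$c+m$. For $k>2m$ this factor is cancelled by the factor $2c+2m$ in
the denominator, and the limit is finite and non-zero. The limit of
$B$ is thus
\[
F_{a,m}(x)+\kappa\,x^{2m+1}+O(x^{2m+2})\,,\qquad\kappa\ne0\,,
\]
and its product with $t^a$ is still even. As $x=-s+O(s^2)$, the odd
part of $t^aF_{a,m}(x)$ starts with $\kappa\,s^{2m+1}$.

For the second statement, expand $U$ in the basis
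$F_{a,0},\dots,F_{a,m'}$. If $j$ is the smallest index that occurs,
the odd part of $t^aU(x)$ has order exactly $2j+1$, so $j\ge m$.
\end{proof}

The normalisation is a hypergeometric evaluation of the kind studied
by Gessel and Stanton \cite{GS}. It follows quickly from the previous
proposition.

\begin{proposition}
\label{prop.norm}
For $a>0$,
\begin{equation}
\label{eq.norm}
F_{a,m}(1)=\prod_{j=1}^{m}\frac{(a+j)(2a+6j-3)}{(2j-1)(2a+3j)}\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq.invariants}, the odd part of $t^a(1-x)F_{a+1,m}(x)$ is
$O(s^{2m+1})$. Hence there are constants $\alpha$, $\beta$ such that
\[
(1-x)\,F_{a+1,m}(x)=\alpha\,F_{a,m}(x)+\beta\,F_{a,m+1}(x)\,.
\]
The leading coefficient of $F_{a,m}$ is
$4^m\,m!\,(a)_m(d)_m/\big((2m)!\,(2d)_m\big)$, and the pairs $(a,m+1)$
and $(a+1,m)$ have the same value of $d$. Comparing the coefficients
of $x^{m+1}$ gives
\[
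-\frac1\beta=\frac{f_{m+1}(a,m+1)}{f_m(a+1,m)}
=\frac{a\,(2a+4m+3)}{(2m+1)(2a+3m+3)}\,.
\]
Setting $x=0$ gives $\alpha+\beta=1$. Setting $x=1$ then gives
\[
\frac{F_{a,m+1}(1)}{F_{a,m}(1)}=1-\frac1\beta
=\frac{(a+m+1)(2a+6m+3)}{(2m+1)(2a+3m+3)}\,,
\]
and the statement follows by induction from $F_{a,0}=1$.
\end{proof}

\section{From the functional equation to de Gier's conjectures and to
fully-packed loops}
\label{sec.conseq}

We can now read off the distributions. Section \ref{ssec.dG} treats
the three geometries of \eqref{eq.a}, Section \ref{ssec.square} the
disk, and Section \ref{ssec.limit} the limit of large size. To pass
from the ground state to FPL we use the following facts, proven in
\cite{CS1,CS2}. The link pattern of a uniformly random FPL on the
$n\times n$ square has the law $\Psi$ of case (D). The link pattern of
a uniformly random half-turn symmetric FPL on the $2n\times2n$ square,
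taken modulo the half-turn and punctured at the centre, has the law
$\Psi$ of case (P).

\subsection{Proof of de Gier's 2002 conjectures}
\label{ssec.dG}

\begin{theorem}[de Gier's conjectures]
\label{thm.dG}
In cases {\rm (O)}, {\rm (P)} and {\rm (E)}, with $a$ as in
\eqref{eq.a}, and for $1\le k\le n$,
\begin{equation}
\label{eq.law}
\PP(K=k)=f_{k-1}(a,n-1)\,
\prod_{j=1}^{n-1}\frac{(2j-1)(2a+3j)}{(a+j)(2a+6j-3)}\,.
\end{equation}
In particular, \eqref{eq.dGstrip} holds on the strip of width $2n$,
and \eqref{eq.dGcyl} is the proportion of half-turn symmetric FPL of
size $2n$ that have $k$ nests.
\end{theorem}

\begin{proof}
Theorem \ref{thm.main} and Proposition \ref{prop.unique}, with
$m=m'=n-1$, show that $F$ is proportional to $F_{a,n-1}$. As $F(1)=1$,
Proposition \ref{prop.norm} gives \eqref{eq.law}.

It remains to compare with the two formulas of the introduction. Write
$P_n(k)$ for the right side of \eqref{eq.law}. For $a=2$ we have
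$P_1(1)=1$, and
\begin{align*}
\frac{P_n(1)}{P_{n-1}(1)}&=\frac{(2n-3)(3n+1)}{(n+1)(6n-5)}\,,
&
\frac{P_n(k+1)}{P_n(k)}&=
\frac{2(k+1)(n-k)(2n+2k+1)}{k\,(2n-k-1)(2n+k+2)}\,.
\end{align*}
The expression \eqref{eq.dGstrip} has the same initial value and the
same ratios. For $a=3/2$ the product in \eqref{eq.law} telescopes, and
\begin{align*}
P_n(1)&=\frac{3n}{4n^2-1}\,,
&
\frac{P_n(k+1)}{P_n(k)}&=
\frac{2(2k+1)(n-k)(n+k)}{k\,(2n-k-1)(2n+k+1)}\,,
\end{align*}
in agreement with \eqref{eq.dGcyl}.
\end{proof}

Table \ref{tab.examples} illustrates this theorem and the next one.

\begin{table}[ht]
\centering
\begin{tabular}{lc|cccc|c}
geometry & $N$ & $k=1$ & $k=2$ & $k=3$ & $k=4$ & total\\
\hline
(E) & 8 & 85 & 170 & 221 & 170 & 646\\
(O) & 5 & 4 & 4 & 3 & & 11\\
(P) & 6 & 36 & 54 & 50 & & 140\\
(D) & 8 & 17 & 9 & 9 & 7 & 42
\end{tabular}
\caption{\label{tab.examples}Total weight of the patterns with $k$
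nests, when the smallest component of the ground state is set to $1$.}
\end{table}

\subsection{The square domain, and percolation on a half-plane}
\label{ssec.square}

In case (D) it is the tail of the distribution that factorises.

\begin{theorem}
\label{thm.square}
Formula \eqref{eq.square} holds in case {\rm (D)}, for $1\le k\le n$.
It is therefore the proportion of FPL on the $n\times n$ square that
have at least $k$ nests.
\end{theorem}

\begin{proof}
Let $V(x)=\sum_{k=0}^n\PP(K\ge k)\,x^k$, so that
$(1-x)V(x)=1-x^2F(x)$. Substituting $x=t(1-t)$, this can be rewritten
as
\[
(t+t^{-1}-1)\,(2-t^{-1})\,V(x)
=(2-t)(2-t^{-1})+(t+t^{-1}-2)\,(2-t^{-1})\big(1-t^2F(x)\big)\,.
\]
The factor $t+t^{-1}-1$ is even, and equals $1$ at $s=0$. The first
term on the right is even. The factor $t+t^{-1}-2$ is even and
$O(s^2)$. By Theorem \ref{thm.main}, the odd part of $(2-t^{-1})V(x)$
is therefore $O(s^{2n+1})$.

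There is a unique polynomial $U$, of degree $n$, such that
$V=U-3xU'$, and it satisfies $U(0)=1$. Let $Y(s)=t^{-1/2}U(x)$. From
$dx/ds=t(1-2t)$ we obtain
\[
(2-t^{-1})\,V(x)=\cosh(s/2)\,Y(s)-6\sinh(s/2)\,Y'(s)\,.
\]
The operator acting on $Y$ preserves parity, and it multiplies a
leading term $s^r$ by $1-3r\ne0$. Hence the odd part of $Y$ is
$O(s^{2n+1})$ as well, and Proposition \ref{prop.unique} gives
$U=F_{-1/2,\,n}$. Here $d=n$, so
\[
\PP(K\ge k)=(1-3k)\,\frac{(-1/2)_k}{k!}
\prod_{j=1}^{k-1}\frac{4\,(n^2-j^2)}{4n^2-j^2}\,.
\]
Since $-4^{k-1}(-1/2)_k/k!=\frac1{2k}\binom{2k-2}{k-1}$, this is
\eqref{eq.square}.
\end{proof}

Consider now the square lattice cut along a diagonal. Its vertices are
the points $(i,j)\in\mathbb{Z}^2$ with $j\ge0$ and $i+j$ even, and its
edges join $(i,j)$ to $(i\pm1,j+1)$. Let each edge be open with
probability $1/2$, independently of the others.

\begin{corollary}
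For $k\ge1$, the probability that the open cluster of the origin
contains at least $k$ vertices of the line $j=0$ is
\[
\frac{3k-1}{2k-1}\binom{2k}{k}4^{-k}
=1,\ \frac58,\ \frac12,\ \frac{55}{128},\ \dots
\]
\end{corollary}

\begin{proof}
First take $i$ modulo $2n$. Each unit square contains one edge, whose
two states are the two tiles of the loop model. The link pattern of
the interfaces is stationary under the transfer matrix $T(0)$, so its
law is the ground state of case (D). The boundary vertices are the
even gaps, and two of them are connected exactly when they lie in the
same region. Thus $K$ is the number of boundary vertices in the
cluster of the origin.

On the half-plane this cluster is almost surely finite \cite{Harris}.
A cluster that stays within $|i|<n-1$ has the same probability on the
half-plane and on the cylinder. The required probability is therefore
the limit of \eqref{eq.square} as $n\to\infty$.
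\end{proof}

\subsection{The limit of large size}
\label{ssec.limit}

The cubic exponential scaling, which de~Gier \cite{dG2} derived from
his conjectures, now holds unconditionally.

\begin{corollary}
In cases {\rm (O)}, {\rm (P)} and {\rm (E)}, as $N\to\infty$, the
variable $K/N^{2/3}$ converges in law, and in all moments, to the
distribution with density
\[
\frac{3}{\Gamma(a/3)}\;y^{a-1}e^{-y^3}\,,\qquad y>0\,.
\]
In particular, the mean number of clusters in the raise and peel model
of even size $N$ is asymptotic to $N^{2/3}/\Gamma(2/3)$.
\end{corollary}

\begin{proof}
Let $m=n-1$, and let $\rho_j$ be the $j$-th factor of the product in
\eqref{eq.f}. It is a decreasing function of $d$, and $d-m$ is a
positive constant. Hence
\[
0\le\rho_j\le\frac{4(m^2-j^2)}{4m^2-j^2}\le1-\frac{3j^2}{4m^2}\,,
\]
and, for $j\le m/2$,
\[
\log\rho_j=-\frac{3j^2}{4m^2}
+O\Big(\frac{j}{m^2}+\frac{j^4}{m^4}\Big)\,.
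\]
As $4m^2\sim N^2$, the second estimate gives
$f_k(a,m)\sim k^{a-1}e^{-y^3}/\Gamma(a)$ when $k\sim yN^{2/3}$. The
first one bounds $f_k(a,m)$, for $1\le k\le m$, by a constant multiple
of $k^{a-1}\exp\big(-(k-1)^3/4m^2\big)$. The statement follows from
Theorem \ref{thm.dG} by dominated convergence.
\end{proof}

\end{document}
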